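\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ta}{\theta}
\newcommand{\dl}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\cof}{cof}
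\DeclareMathOperator{\Var}{Var}

\title[Stochastic von K\'arm\'an equations]{Global well-posedness of the stochastic von K\'arm\'an equations with space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global well-posedness for the clamped von K\'arm\'an plate, with or without friction, forced by an additive space-time white noise on an arbitrary smooth bounded planar domain. The solutions lie below the scaling critical regularity. For deterministic data in $H^s\times H^{s-2}$, $s>2$, the Galerkin approximations converge on every time interval, without renormalization, to a solution which is pathwise unique in an explicit class. No Strichartz estimate is used. Stability follows from a logarithmic Gronwall argument for a modified energy with slowly varying frequency weights. The a priori bounds follow from a comparison with Gibbs measures at a time-dependent temperature.
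\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stochastic von K\'arm\'an equations (SvK) on a bounded domain $\Omega\subset\R^2$ with smooth boundary:
\begin{equation}\label{SvK}
\begin{cases}
\dt^2w+\g\dt w+\Delta^2w=[w,F]+\sqrt2\,\xi,\qquad \Delta^2F=-[w,w],\\
w=\partial_\nu w=F=\partial_\nu F=0\quad\text{on }\partial\Omega,\\
(w,\dt w)|_{t=0}=(w_0,w_1).
\end{cases}
\end{equation}
Here $w$ is the deflection of a clamped plate, $F$ is the Airy stress function, $\g\ge0$ is a friction coefficient, $\xi$ is a space-time white noise on $\R_+\times\Omega$, and
\[
[f,g]=\partial_1^2f\,\partial_2^2g+\partial_2^2f\,\partial_1^2g-2\,\partial_1\partial_2f\,\partial_1\partial_2g .
\]

The von K\'arm\'an system is the classical nonlinear model of a thin elastic plate. Without noise, the existence of finite energy solutions can be found in \cite{Lions}. Their uniqueness was proved by Favini, Horn, Lasiecka, and Tataru \cite{FHLT}, and by a logarithmic argument in \cite{BMC}; see also the monograph \cite{CL}. Random loads were studied by Chueshov \cite{Ch}, Gishlarkaev \cite{Gi}, and Kim \cite{Kim}. These works rest on energy estimates, which require the covariance of the noise to be of trace class. The force exerted by a heat bath, however, is white in space as well as in time. For $\g>0$, \eqref{SvK} is the Langevin dynamics of the Nelson--Peliti model \cite{NP} for a thermally fluctuating sheet such as graphene. See \cite{SK}, where this equation is written down and its overdamped limit is studied by formal expansions. To our knowledge, no well-posedness result for \eqref{SvK}, even local in time, has been available. Our goal is to solve it globally in time.

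Let $A$ be the operator $\Delta^2$ with clamped boundary conditions. Let $\{e_k\}$ be a real orthonormal basis of $L^2(\Omega)$ with $Ae_k=\ld_k^4e_k$, $0<\ld_1\le\ld_2\le\cdots$, and put $\om_k=\ld_k^2$. With $\hat u_k=\ip{u,e_k}$, we define $H^s$ and $\HH^s$, $s\in\R$, by
\[
\|u\|_{H^s}^2=\sum_k\ld_k^{2s}\hat u_k^2,\qquad \HH^s=H^s\times H^{s-2}.
\]
Then $H^2=W^{2,2}_0(\Omega)$, and $\HH^2$ is the energy space. We write $\xi=\dt W$ with $W=\sum_k\beta_ke_k$, where the $\beta_k$ are independent standard Brownian motions. We also set
\[
B(u,u')=A^{-1}[u,u'],\qquad F(w)=-B(w,w),\qquad \NN(w)=[w,F(w)].
\]
Let $\pi_N$ be the orthogonal projection onto the modes with $\ld_k\le N$. The truncated SvK is the finite-dimensional system
\begin{equation}\label{SvKN}
\dt^2w^N+\g\dt w^N+Aw^N=\pi_N\NN(w^N)+\sqrt2\,\pi_N\xi,\qquad z^N(0)=(\pi_Nw_0,\pi_Nw_1),
\end{equation}
where $z^N=(w^N,\dt w^N)$.

Let us explain what obstructs the limit $N\to\infty$. On $\R^2$, the unforced equation with $\g=0$ is invariant under $w\mapsto w(\ld^2t,\ld x)$, so the critical space is $\HH^1$. The solution $\Psi$ of the linear stochastic equation belongs to $H^{1-\eps}$ for every $\eps>0$, but not to $H^1$. Thus the problem is supercritical, and $[\Psi,\Psi]$ has no classical meaning. Once $F(\Psi)$ is defined, $\NN(\Psi)$ has regularity just below $H^{-1}$, and the Duhamel integral gains two derivatives. This count gives the remainder $w-\Psi$ no more regularity than $\Psi$ itself.

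The situation therefore differs from that of the wave and beam equations with power nonlinearities in \cite{GKO,GKOT,To,CLL}, where the remainder is smoother. It is closer to the cubic Schr\"odinger equation in two dimensions with Gibbs data. On the torus, that problem is solved with multilinear estimates based on lattice point counting \cite{Bo,DNY}. On a general domain such estimates are not available, and the solutions in \cite{OT} are obtained by compactness, without uniqueness. Moreover, \eqref{SvK} has no invariant measure at our disposal, since the data are deterministic and we allow $\g=0$.

For $\ta>0$, let $\mu_\ta$ be the law of a pair $(w,v)$ such that the variables $\om_k\hat w_k$ and $\hat v_k$ are independent centered Gaussians of variance $\ta$. Define the temperature
\begin{equation}\label{temp}
\ta(t)=\int_0^te^{-\g t'}dt',\qquad\text{so that}\qquad \ta'=1-\g\ta .
\end{equation}
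Our uniqueness class consists of the \emph{admissible} paths of Definition \ref{DEF:adm}. It is a deterministic class, given by $L^p$-bounds on the dyadic pieces of $w$, $\dt w$, and their brackets. It contains every path $(w,\dt w)\in C([0,T];\HH^2)$.

\begin{theorem}\label{THM:1}
Let $\g\ge0$, $s>2$, and $(w_0,w_1)\in\HH^s$. There is an adapted process $z=(w,\dt w)$, with paths in $C(\R_+;\HH^{1-\eps})$ for every $\eps>0$, such that the following holds for all $T,\eps>0$.
\begin{enumerate}
\item[(i)] As $N\to\infty$, $z^N$ converges to $z$ in probability in $C([0,T];\HH^{1-\eps})$.
\item[(ii)] Almost surely, $z$ is admissible on $[0,T]$ and solves \eqref{SvK}, with
\[
\NN(w(t))=\lim_{j\to\infty}\NN(\pi_{2^j}w(t))\quad\text{in }H^{-2}\text{ for a.e. }t .
\]
It is the only admissible solution with the given data and the given path of the noise.
\item[(iii)] The map $(w_0,w_1)\mapsto z$ is continuous from $\HH^s$ to $C([0,T];\HH^{1-\eps})$ in probability.
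\item[(iv)] For each $t>0$, the law of $z(t)$ is absolutely continuous with respect to $\mu_{\ta(t)}$. In particular, $w(t)\notin H^1$ almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) There is no counterterm in \eqref{SvKN}. The matrix $\E[\nabla\pi_N\Psi\otimes\nabla\pi_N\Psi]$ diverges logarithmically, but its divergent part is a constant multiple of the identity, which does not contribute to the bracket. See Lemma \ref{LEM:mean}.

(ii) We do not reach the endpoint $s=2$. The extra regularity is used only in Lemma \ref{LEM:short}. We also do not address uniqueness outside the admissible class, or the behavior as $t\to\infty$.
\end{remark}

The proof has two parts. The first is a deterministic stability estimate for admissible solutions (Section \ref{SEC:stab}). Because of the structure of the bracket, each dyadic piece of the stress $D^2F$ has $L^p$-norm $O(p)$. This is the borderline growth in Yudovich's argument \cite{Yu}. Two further difficulties arise. First, all high frequencies of $w$ contribute to the low frequencies of the stress, and the linearized equation is balanced only in $\HH^1$, where the difference of two solutions need not be small or even finite. We measure this difference in $\HH^{1-1/p}$, and let $p$ decrease in time, in the spirit of the losing estimates of \cite{BC}. The weight is then essentially constant on blocks of $p$ dyadic scales. Interactions within neighboring blocks cost a factor $p$, and the contribution of higher blocks to the stress is exponentially small in $p$. Second, the sum of the low frequency pieces of the stress is too large for a Gronwall argument. We remove it by a normal form \cite{Sh}, written in terms of resolvents of $A$ so that it is insensitive to the boundary. The scheme of a logarithmic Gronwall inequality, iterated over time steps with a changing frequency parameter, was used for stochastic wave and beam equations in \cite{GKOT,CLL}.

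The second part shows that $z^N$ is admissible uniformly in $N$ (Section \ref{SEC:bound}). We compare its law with the law of the linear solution for short times, and with the Gibbs measure at temperature $\ta(t)$ afterwards. The comparison uses a Feynman--Kac formula of Jarzynski type \cite{Ja} and the entropy inequality, as in Yau's method \cite{Yau}. The mismatch between the dynamics and the Gibbs measures turns out to be a time derivative, given by the virial identity, plus the fluctuation of the potential energy. Gaussian measures with growing variance were used for the stochastic KdV equation in \cite{OQS}, where they are transported exactly. For a different uniqueness result under domination by a Gibbs measure, for the Hartree equation on the torus, see \cite{NZZ}.

\section{Preliminaries}

Implicit constants may depend on $\Omega$ and $\g$, but never on $N$ or on the integer $p$, unless $p$ has been fixed. The letters $J,J',L,q,R$ denote elements of $\{1,2,4,\dots\}$. We set $P_1=\pi_1$, $P_J=\pi_J-\pi_{J/2}$, $u_J=P_Ju$, and $\pi_N^\perp=1-\pi_N$. We write $k\sim J$ if $P_Je_k=e_k$.

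\subsection{Deterministic tools}

By elliptic regularity and interpolation, $H^s\subset W^{s,2}(\Omega)$ for $0\le s\le4$. Combining this with $\|f\|_{L^\infty}^2\les\|f\|_{L^2}\|f\|_{W^{2,2}}$ and duality, we get
\begin{equation}\label{Bern}
\sum_{\ld_k\le\ld}|D^je_k(x)|^2\les\ld^{2j+2},\qquad j=0,1,2,\quad x\in\Omega .
\end{equation}
In particular $\#\{k:\ld_k\le\ld\}\les\ld^2$ and $\sum_k\om_k^{-2}<\infty$. Define
\[
|u|_J(x)=\sum_{j=0}^2J^{-j}|D^ju_J(x)|,\qquad \|u\|_{\CC^\sigma}=\sup_JJ^\sigma\big\||u|_J\big\|_{L^\infty}.
\]
Then $\||u|_J\|_{L^2}\sim\|u_J\|_{L^2}$, and $H^{\sigma+1}\subset\CC^\sigma\subset H^{\sigma-\eps}$. The Gagliardo--Nirenberg inequality between $L^p$ and $W^{2,2}$ gives
\begin{equation}\label{Bern2}
\big\||u|_J\big\|_{L^\infty}\les_pJ^{4/p}\big\||u|_J\big\|_{L^p},\qquad 2\le p<\infty .
\end{equation}
We also need the $L^r$-theory of the clamped plate \cite{Si,GGS}: for $2\le r<\infty$,
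\begin{equation}\label{ell}
G\in H^2,\quad \ip{AG,g}=\int_\Omega f:D^2g\ \text{ for all }g\in H^2\quad\Longrightarrow\quad\|G\|_{W^{2,r}}\les_r\|f\|_{L^r}.
\end{equation}

Integration by parts shows that the form
\begin{equation}\label{T}
\TT(f,g,h)=\int_\Omega[f,g]\,h=-\int_\Omega\cof D^2f:\nabla g\otimes\nabla h
\end{equation}
is symmetric on $H^2$. Hence we may leave any one of the three factors undifferentiated:
\begin{equation}\label{T2}
|\TT(f_{J_1},g_{J_2},h_{J_3})|\les J_2^2J_3^2\int_\Omega|f|_{J_1}|g|_{J_2}|h|_{J_3}.
\end{equation}

\begin{lemma}\label{LEM:prod}
Let $0<\sigma<2$, $s_1,s_2>2-\sigma$, and $s_1+s_2>4-\sigma$. Then $\|[u,g]\|_{H^{-s_2}}\les\|u\|_{\CC^\sigma}\|g\|_{H^{s_1}}$, where the bracket is defined by its dyadic expansion.
\end{lemma}

\begin{proof}
Apply \eqref{T2} with $J_1$ the largest frequency. For $q\ge L$, this gives
\[
\sum_J|\TT(u_J,g_q,h_L)|\les q^{2-\sigma}L^2\|u\|_{\CC^\sigma}\|g_q\|_{L^2}\|h_L\|_{L^2}.
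\]
The case $q<L$ is symmetric. It remains to sum in $q$ and $L$.
\end{proof}

Next is an interior Weyl law. Estimates of this type are classical \cite{Ag}; we prove the version that we need. Put $\mathfrak r_\ld(x)=(1+\ld\operatorname{dist}(x,\partial\Omega))^{-1/2}$.

\begin{lemma}\label{LEM:Weyl}
We have $\sum_{\ld_k\le\ld}\nabla e_k\otimes\nabla e_k(x)=\ld^4\big(\frac1{16\pi}\mathrm{Id}+O(\mathfrak r_\ld(x))\big)$.
\end{lemma}

\begin{proof}
By \eqref{Bern}, we may assume $\ld\operatorname{dist}(x,\partial\Omega)\ge1$. The argument below uses only that $\Omega$ contains a ball around $x$. So, after a dilation, we may assume that $\operatorname{dist}(x,\partial\Omega)=1$ and $\ld\ge1$. Fix a unit vector $e$. Take an even real Schwartz function $\psi$ on $\R$ with $\int\psi=1$ and $\widehat\psi$ supported in $(-1,1)$. With $|D|=\sqrt{-\Delta}$ on $\R^2$, set
\[
f_\mu=\big(\psi(|D|-\mu)+\psi(|D|+\mu)\big)\partial_e\dl_x,\qquad\mu>0.
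\]
By finite speed of propagation for $\cos(t|D|)$, the $f_\mu$ are smooth and supported in a fixed compact subset of $\Omega$. Also $\int_0^\infty f_\mu\,d\mu=\partial_e\dl_x$. Plancherel's identity gives $\|(A-\mu^4)^nf_\mu\|_{L^2}\les_n\ip\mu^{3n+3/2}$. Using $n=0$ and $n=3$, we obtain
\[
\|\pi_\ld f_\mu-\one_{\mu\le\ld}f_\mu\|_{L^2}\les\ip{\ld-\mu}^{-3}\ip\mu^{3/2}.
\]
Integrating in $\mu$,
\[
\Big(\sum_{\ld_k\le\ld}|\partial_ee_k(x)|^2\Big)^{1/2}=\Big\|\int_0^\ld f_\mu\,d\mu\Big\|_{L^2}+O(\ld^{3/2}).
\]
The same computation applies to the projection $\one_{|D|\le\ld}$ on $\R^2$, for which the left-hand side equals $(\ld^4/16\pi)^{1/2}$. We conclude by squaring and polarizing.
\end{proof}

Let $s_k(t)$ solve $s_k''+\g s_k'+\om_k^2s_k=0$ with $s_k(0)=0$ and $s_k'(0)=1$.

\begin{lemma}\label{LEM:mean}
Define
\[
\Gamma_J^N=\sum_{k\sim J,\ \ld_k\le N}\ld_k^{-4}B(e_k,e_k),\qquad \mathfrak M(t)=\Big\|\sum_{\ld_k\le N}s_k(t)^2B(e_k,e_k)\Big\|_{W^{2,r}},
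\]
where $2\le r<\infty$. Then $\|\Gamma_J^N\|_{H^{13/6}}\les J^{-1/4}$ and $\|\mathfrak M\|_{L^r(0,1)}\les_r1$.
\end{lemma}

\begin{proof}
All sums are restricted to $\ld_k\le N$. By Lemma \ref{LEM:Weyl} and summation by parts,
\begin{equation}\label{blk}
\sum_{k\sim J}\ld_k^{-4}\nabla e_k\otimes\nabla e_k=c_{J,N}\,\mathrm{Id}+O(\mathfrak r_J),
\end{equation}
with $c_{J,N}$ independent of $x$. This term does not contribute to \eqref{T}, since $\int\Delta g=0$ for $g\in H^2$. Hence $\|\Gamma^N_J\|_{H^2}\les\|\mathfrak r_J\|_{L^2}\les(J^{-1}\log2J)^{1/2}$. By \eqref{Bern}, $\|\Gamma_J^N\|_{H^4}\les J^2$. Interpolation gives the first bound.

For $t\le1$ we have $s_k^2=\frac12e^{-\g t}\ld_k^{-4}(1-\cos2\om_kt)+O(\ld_k^{-6})$. By \eqref{ell}, \eqref{T}, \eqref{Bern}, and \eqref{blk}, it suffices to sum in $J$ the $L^r_{t,x}$-norms of $\mathfrak r_J$ and of
\[
O_J(t,x)=\sum_{k\sim J}\ld_k^{-4}\cos(2\om_kt)\,\nabla e_k\otimes\nabla e_k(x).
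\]
Let $a_n(x)$ be the sum of $\ld_k^{-4}|\nabla e_k(x)|^2$ over $k\sim J$ with $\om_k\in(n,n+1]$. Then $\sum_na_n\les1$, and $a_n\les\mathfrak r_J$ by Lemma \ref{LEM:Weyl}. Thus $|O_J|\les1$, and almost orthogonality in $t$ gives $\int_0^1|O_J|^2dt\les\sum_na_n^2\les\mathfrak r_J$. Both norms are therefore $O(J^{-1/(2r)})$.
\end{proof}

\subsection{Admissible paths}

For integers $p\ge12$ and $n\ge0$, let $I_{n,p}=\{J:2^{np}\le J<2^{(n+1)p}\}$ and
\[
S_{n,p}u=\Big(\sum_{J\in I_{n,p}}J^2|u|_J^2\Big)^{1/2}.
\]
Given $q,J,J',L$, we write
\[
M=J\vee J',\qquad \kappa=\Big(\frac{J\wedge J'}{M}\Big)^{1/2}\Big(\frac qM\wedge\frac Mq\Big)^{1/2},\qquad r_{J,L}=(J^4+L^4)(A+L^4)^{-1}.
\]

\begin{definition}\label{DEF:adm}
Let $z=(w,v)\in\HH^0$, let $\Gamma=(\Gamma_J)_J$ be a sequence in $H^{13/6}$, and put
\[
G_{J,J'}=B(w_J,w_{J'})-\one_{J=J'}\Gamma_J .
\]
We denote by $K(z,\Gamma)$ the least $K\in[1,\infty]$ such that $\|\Gamma_J\|_{H^{13/6}}\le KJ^{-1/4}$ and
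\begin{align}
\|S_{n,p}w\|_{L^p}&\le K\sqrt p\,2^{n/p},\label{K1}\\
\big\|J|r_{J,L}w|_J+J^{-1}|r_{J,L}v|_J\big\|_{L^p}&\le K\sqrt p\,(JL)^{1/p^2},\label{K2}\\
\big\|q^2|G_{J,J'}|_q+q^2(J')^{-2}|B(w_J,v_{J'})|_q\big\|_{L^p}&\le Kp\,M^{1/p^2}\kappa\label{K3}
\end{align}
for all $p\ge12$, $n\ge0$, and $q,J,J',L$. A path $z=(w,\dt w)\in C([0,T];\HH^0)$ has \emph{size at most $\Lambda$} if there is a family $\Gamma(t)$ such that
\[
\|K(z(t),\Gamma(t))\|_{L^5(0,T)}\le\Lambda,\qquad \|\Gamma_J\|_{C^1([0,T];H^2)}\le\Lambda J^{-1/4}\quad\text{for all }J.
\]
It is \emph{admissible} if this holds for some $\Lambda<\infty$.
\end{definition}

The quantity $K$ is lower semicontinuous under convergence of each coefficient of $z$ and of each $\Gamma_J$. It does not increase when $(z,\Gamma)$ is replaced by $(\pi_Rz,(\one_{J\le R}\Gamma_J)_J)$.

\begin{lemma}\label{LEM:nonlin}
Suppose $K=K(z,\Gamma)<\infty$. Then the limits $F(w)=\lim F(\pi_Rw)$ in $H^{2-\eps}$ and $\NN(w)=\lim\NN(\pi_Rw)$ in $H^{-2}$ exist, and
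\begin{gather}
\|w\|_{\CC^{1-\eps}}+\|F(w)\|_{H^{2-\eps}}+\|F(w)\|_{\CC^{7/6}}\les_\eps K,\qquad\|\NN(w)\|_{H^{-1-\eps}}\les_\eps K^2,\label{N1}\\
\|\NN(w)-\NN(\pi_Rw)\|_{H^{-2}}+\|\pi_R^\perp\NN(w)\|_{H^{-2}}\les K^2R^{-1/8}.\label{N2}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $w$ follows from \eqref{K1} and \eqref{Bern2} with $p$ large. We have
\[
F(\pi_Rw)=-\sum_{J,J'\le R}G_{J,J'}-\sum_{J\le R}\Gamma_J.
\]
By \eqref{K3} with $p$ large, the terms of the first sum with a given $M$ contribute $O_\sigma(KM^{-\sigma/2})$ in $H^{2-\sigma}$, for $0<\sigma\le\frac12$. By \eqref{K3} and \eqref{Bern2}, this sum is also $O(K)$ in $\CC^{2-\eps}$. The second sum converges in $H^{13/6}\subset\CC^{7/6}$. This proves the claims on $F$, together with $\|F(w)-F(\pi_Rw)\|_{H^{3/2}}\les KR^{-1/4}$.

Lemma \ref{LEM:prod} with $(\sigma,s_1,s_2)=(1-\frac\eps4,2-\frac\eps4,1+\eps)$ bounds $[w,F(w)]$ in $H^{-1-\eps}$, and hence the second term in \eqref{N2}. For the first term, use $(\sigma,s_1,s_2)=(\frac34,\frac32,2)$ and $\|\pi_R^\perp w\|_{\CC^{3/4}}\les KR^{-1/8}$.
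\end{proof}

An admissible path is called a solution of \eqref{SvK} if it has the given initial value and satisfies the equation tested against each $e_k$ and integrated in time.

\subsection{Tools from stochastic analysis}

We use two standard facts \cite{Bog,Jan}. First, a polynomial $X$ of degree $n$ in Gaussian variables satisfies $\|X\|_{L^r(\PP)}\le(r-1)^{n/2}\|X\|_{L^2(\PP)}$ for $r\ge2$. Second, if the $\zeta_k$ are independent Gaussians with variances $c_k$, then we have the Poincar\'e inequality $\Var f(\zeta)\le\sum_kc_k\E|\partial_kf(\zeta)|^2$.

\begin{lemma}\label{LEM:Gauss}
\textup{(i)} Consider finite sums $u=\sum\ld_k^{-2}(a_k+X_k)e_k$ and $u'=\sum\ld_k^{-2}(a_k'+X_k')e_k$. Here $a,a'$ lie in the unit ball of $\ell^2$, and the $(X_k,X_k')$ are independent centered Gaussian pairs with variances at most $1$. Put $\widetilde\Gamma_J=\sum_{k\sim J}\ld_k^{-4}\E[X_kX_k']B(e_k,e_k)$. Then, for $x\in\Omega$ and $r\ge2$,
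\begin{gather}
\big\|J|u|_J(x)\big\|_{L^r(\PP)}\les\sqrt r,\qquad\|S_{n,p}u(x)\|_{L^r(\PP)}\les\sqrt{p+r},\label{G1}\\
\big\|q^2|B(u_J,u'_{J'})-\one_{J=J'}\widetilde\Gamma_J|_q(x)\big\|_{L^r(\PP)}\les r\kappa^2.\label{G2}
\end{gather}
In particular, $\|u\|_{\CC^{1-\eps}}$ and $\|B(u,u')-\sum_J\widetilde\Gamma_J\|_{\CC^{2-\eps}}$ have uniformly bounded moments of every order.

\textup{(ii)} Let $0\le\ta\le\Theta$, and let $z=(w,v)=\pi_Nz$ be Gaussian with $\|\E z\|_{\HH^2}\le\Theta$. Suppose that the pairs $(\om_k\hat w_k,\hat v_k)$, $\ld_k\le N$, are independent, with covariances $C_k$ such that $|C_k-\ta\,\mathrm{Id}|\le\Theta/\om_k$. Then $\E K(z,\ta\Gamma^N)^r\le C(r,\Theta)$ for all $r<\infty$.
\end{lemma}

\begin{proof}
(i) By \eqref{Bern}, the deterministic part of $u$ contributes $O(1)$ to both quantities in \eqref{G1}. For the random part, the variables $Y_J=J|u|_J(x)$ are independent and satisfy $\E\exp(cY_J^2)\le2$. Hence $\E\exp(c\sum_{J\in I_{n,p}}Y_J^2)\le2^p$, and \eqref{G1} follows.

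For $0\le j\le2$, each component of $q^{2-j}D^jP_qA^{-1}f(x)$ equals $\ip{f,g}$ for some $g=P_qg$ with $\|g\|_{L^2}\les q^{-1}$, by \eqref{Bern}. We claim that the matrix
\[
b_{lk}=\ld_l^{-2}\ld_k^{-2}\,\TT(g,e_l,e_k),\qquad l\sim J,\quad k\sim J',
\]
has Hilbert--Schmidt norm $O(\kappa^2)$. Assume $J'\le J$. By Bessel's inequality for $\{e_l\}$ and \eqref{Bern},
\[
\sum b_{lk}^2\les(JJ')^{-4}\sum_{k\sim J'}\|[g,e_k]\|_{L^2}^2\les\frac{(J')^2q^2}{J^4}.
\]
On the other hand, $\TT(g,e_l,e_k)=\int D^2e_l:g\cof D^2e_k$, and the matrix fields $\ld_l^{-2}D^2e_l$ are orthonormal. Therefore
\[
\sum b_{lk}^2\les(J')^{-4}\sum_{k\sim J'}\|gD^2e_k\|_{L^2}^2\les\frac{(J')^2}{q^2}.
\]
This proves the claim. The variable $\sum b_{lk}\{(a_l+X_l)(a_k'+X_k')-\E[X_lX_k']\}$ is a polynomial of degree two, and its $L^2(\PP)$-norm is $O(\|b\|_{\rm HS})$. This gives \eqref{G2}. The last assertion follows by integrating in $x$, using \eqref{Bern2}, and summing over the dyadic parameters.

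(ii) Up to constants, (i) applies to $w$, and to the functions $r_{J,L}w_J$, $J^{-2}v_J$, and $J^{-2}r_{J,L}v_J$. The means subtracted in \eqref{K3} differ from those in \eqref{G2} by a term of size $J^{-2}\sum_{k\sim J}|b_{kk}|\les J^{-1}\kappa^2$, which is harmless. Let $X$ be the left-hand side of one of \eqref{K1}--\eqref{K3} divided by its right-hand side with $K=1$. Taking moments of order $p+r$ gives
\[
\PP(X>\Lambda)\le C_r(C/\Lambda)^{p+r}\varpi,
\]
where $\varpi=2^{-n}$, $(JL)^{-1/p}$, or $\kappa M^{-1/p}$, respectively. For fixed $p$, the sum of these weights is $O(p^2)$. A union bound and Lemma \ref{LEM:mean} yield $\PP(K>\Lambda)\les_r\Lambda^{-r}$.
\end{proof}

The deterministic case of this proof shows that $K(z,0)\les1+\|z\|_{\HH^2}^2$. So finite energy paths are admissible.

On the range of $\pi_N$, let
\[
U(w)=\tfrac14\|F(w)\|_{H^2}^2,\qquad b(w)=\pi_N\NN(w)=-\nabla U(w).
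\]
Let $\mu^N_\ta$ be the image of $\mu_\ta$ under $\pi_N$, and let $\bar U_\ta=\int U\,d\mu_\ta^N$. The following lemma is proved by Nelson's argument \cite{Ne}.

\begin{lemma}\label{LEM:Nelson}
For every $c>0$, $\int e^{-c(U-\bar U_\ta)}d\mu_\ta^N$ is bounded uniformly in $N$ and locally uniformly in $\ta>0$.
\end{lemma}

\begin{proof}
Let $U^{>R}=\frac14\|\pi_R^\perp F(w)\|_{H^2}^2$. By \eqref{N1} and Lemma \ref{LEM:Gauss}, $\E[U-U^{>R}]\le CR^{1/8}$. Since $U\ge U^{>R}$, we have
\[
U-\bar U_\ta\ge U^{>R}-\E U^{>R}-CR^{1/8}.
\]
The gradient of $U^{>R}$ is $-\pi_N[w,\pi_R^\perp F(w)]$. Lemma \ref{LEM:prod} with $(\sigma,s_1,s_2)=(\frac78,\frac54,2)$ bounds it in $H^{-2}$ by $CK^2R^{-1/2}$. Thus $\Var U^{>R}\les R^{-1}$ by the Poincar\'e inequality. As $U^{>R}$ has degree four, $\PP(U-\bar U_\ta<-CR^{1/8}-1)\les\exp(-c'R^{1/4})$ for all $R$. This proves the lemma.
\end{proof}

\section{Stability of admissible solutions}\label{SEC:stab}

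This section is deterministic. Its purpose is to prove the following estimate.

\begin{proposition}\label{PROP:stab}
Let $z=(w,\dt w)$ and $z'=(w',\dt w')$ have size at most $\Lambda$ on $[0,T]$. Suppose that each coefficient of $\dl=w-w'$ lies in $W^{2,1}(0,T)$, and that
\[
\dt^2\dl+\g\dt\dl+A\dl=\NN(w)-\NN(w')+e,\qquad\|z(0)-z'(0)\|_{\HH^0}+\|e\|_{L^2_TH^{-2}}\le\eta.
\]
There are $c,C>0$, depending only on $\Lambda$ and $T$, such that for every $R$ and $0<\eta\le\eta_0(R,\Lambda,T)$,
\[
\sup_{0\le t\le T}\|\pi_R(z-z')(t)\|_{\HH^0}\le Ce^{-c\sqrt{\log(1/\eta)}}.
\]
\end{proposition}

Fix an integer $p\ge16$, and set
\[
a=1/p,\qquad L_*=2^{p^2},\qquad N=2^{16p^2},\qquad\epsilon_p=2^{-p/8}.
\]
Let $K(t)=K(z,\Gamma)+K(z',\Gamma')$. In Subsections \ref{SUB:bil} and \ref{SUB:en}, we replace $z,z'$ by $\pi_Nz,\pi_Nz'$, and set $\Gamma_J=\Gamma_J'=0$ for $J>N$, keeping the same notation and the same $K$. Write $F=F(w)$ and $F'=F(w')$. By \eqref{N2}, the equation becomes
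\begin{equation}\label{diff}
\dt^2\dl+\g\dt\dl+A\dl=f:=[F,\dl]+[w',F-F']+e_N,
\end{equation}
where $\|e_N\|_{H^{-2}}\le\|e\|_{H^{-2}}+CK^2L_*^{-2}$. For frequencies up to $N$, the factors $2^{n/p}$, $(JL)^{1/p^2}$, and $M^{1/p^2}$ in \eqref{K1}--\eqref{K3} are bounded by $2^{32}$. We put
\[
D=\|(\dl,\dt\dl)\|_{\HH^{1-a}}.
\]

\subsection{Estimates on the nonlinearity}\label{SUB:bil}

Our basic tool is Yudovich's inequality
\begin{equation}\label{Yud}
\|Xu\|_{L^2}\le\|X\|_{L^p}\|u\|_{L^2}^{1-12/p}\|u\|_{L^{12/5}}^{12/p}\les\|X\|_{L^p}\big(\|u\|_{L^2}+2^{-p}\|u\|_{L^{12/5}}\big).
\end{equation}

\begin{lemma}\label{LEM:stress}
We have $\|[w',F-F']\|_{H^{-1-a}}\les K^3p\,(D+\epsilon_p)$.
\end{lemma}

\begin{proof}
Write $S_n=S_{n,p}$ and $\Pi_n=\sum_{J\in I_{n,p}}P_J$. Note that $J^a\sim2^n$ on $I_{n,p}$ and that $\|S_nu\|_{L^2}\sim\|\Pi_nu\|_{H^1}$. For $G\in H^2$, let
\[
G_n^\sharp=|D^2\Pi_nG|+2^{2np}|\Pi_nG|,\qquad\text{so that}\qquad\|G_n^\sharp\|_{L^2}\les\|\Pi_nG\|_{H^2}.
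\]
We first show that
\begin{equation}\label{block}
|\TT(\Pi_nG,\Pi_mu,\Pi_l\phi)|\les8^{-|m-l|-(n-l)_+}\int_\Omega G_n^\sharp\,S_mu\,S_l\phi .
\end{equation}
By the symmetry of $\TT$, the quantity $|\TT(\Pi_nG,u_J,\phi_{J'})|$ is bounded by a constant times either of
\[
\frac{J\wedge J'}{J\vee J'}\int|D^2\Pi_nG|\;J|u|_J\;J'|\phi|_{J'},\qquad JJ'\int|\Pi_nG|\;J|u|_J\;J'|\phi|_{J'}.
\]
If $n\le(m\vee l)+1$, sum the first bound by Schur's test. This gives the factor $2^{-p(|m-l|-1)_+}$. Otherwise, sum the second bound by the Cauchy--Schwarz inequality. This gives the factor $2^{-p(n-m-1)-p(n-l-1)}$. Since $p\ge16$, \eqref{block} follows in both cases.

\smallskip\noindent
\textbf{Step 1: the variation of the stress.} Let $G=F-F'$. Fix $n$, and let $\Pi=\sum_{m\le n+1}\Pi_m$. The expansion of $F(w)-F(\Pi w)$ involves only terms with $M\ge2^{(n+2)p}$. Hence \eqref{K3} and the bound on $\Gamma_J$ give
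\[
\|\Pi_n(F(w)-F(\Pi w))\|_{H^2}\les Kp2^{-p/2},
\]
and the same holds for $w'$. Next, $F(\Pi w)-F(\Pi w')=-B(\Pi(w+w'),\Pi\dl)$. By duality, \eqref{block}, \eqref{Yud}, and \eqref{K1},
\[
\|\Pi_nG\|_{H^2}\les K\sqrt p\sum_{l\le n+1}8^{-(n-l)_+}\big(\|\Pi_l\dl\|_{H^1}+2^{-p}K\sqrt p\big)+Kp2^{-p/2}.
\]
Multiplying by $2^{-n}$ and taking the $\ell^2_n$-norm, we obtain
\begin{equation}\label{dF}
\|G\|_{H^{2-a}}\les K^2\sqrt p\,(D+\epsilon_p).
\end{equation}

\noindent
\textbf{Step 2: its action on $w'$.} We have $\|G_n^\sharp\|_{L^{12/5}}\les Kp^2$. Indeed, by \eqref{K3}, each of the $p$ frequencies $q\in I_{n,p}$ contributes $O(Kp)$ to the part coming from the $G_{J,J'}$. The part coming from the $\Gamma_J$ is $O(K)$, because $H^{1/6}$ and $W^{1/6,2}$ embed in $L^{12/5}$. By \eqref{block}, \eqref{Yud}, and \eqref{K1},
\begin{align*}
|\TT(G,w',\phi)|&\les K\sqrt p\sum_{n,l}8^{-(n-l)_+}\big(\|\Pi_nG\|_{H^2}+2^{-p}Kp^2\big)\|\Pi_l\phi\|_{H^1}\\
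&\les K\sqrt p\,\big(\|G\|_{H^{2-a}}+K\epsilon_p\big)\|\phi\|_{H^{1+a}}.
\end{align*}
In the last step we used $2^{n-l}8^{-(n-l)_+}\le2^{-|n-l|}$. Together with \eqref{dF}, this proves the lemma.
\end{proof}

For $L\le L_*$, define
\[
\mathcal R_L=(A+L^4)^{-1},\qquad g^L=L^4\mathcal R_L\dl,\qquad h^L=L^2\mathcal R_L\dt\dl .
\]

\begin{lemma}\label{LEM:Z}
Suppose that $Z^L\in H^2$ satisfies
\begin{equation}\label{Z}
\big\|q^2|Z^L|_q\big\|_{L^p}\les Kp\,(q/L)^{1/2}\qquad\text{for all }q\text{ and all }L\le L_*.
\end{equation}
Then
\[
\sum_{L\le L_*}L^{-2a}\big(|\TT(Z^L,\dl,h^L)|+|\TT(Z^L,g^L,g^L)|+|\TT(Z^L,h^L,h^L)|\big)\les K^3p\,(D+\epsilon_p)^2.
\]
\end{lemma}

\begin{proof}
For $J\le N$, let $d_J=J\|\dl_J\|_{L^2}+J^{-1}\|\dt\dl_J\|_{L^2}+2^{-p}K\sqrt p$. Let $u\in\{\dl,g^L,h^L\}$ and $u'\in\{g^L,h^L\}$. By \eqref{K1} and \eqref{K2},
\[
\big\|J|u|_J\big\|_{L^2}+2^{-p}\big\|J|u|_J\big\|_{L^{12/5}}\les d_J,\qquad\big\|J|u'|_J\big\|_{L^2}\les(1\wedge L/J)^2d_J .
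\]
By \eqref{T2} and \eqref{Yud}, with $M=J\vee J'$,
\[
|\TT(P_qZ^L,u_J,u'_{J'})|\les Kp\,\frac{J\wedge J'}M\Big(1\wedge\frac Mq\Big)^2\Big(\frac qL\Big)^{1/2}\Big(1\wedge\frac L{J'}\Big)^2d_Jd_{J'} .
\]
The sum in $q$ of the factors depending on $q$ is $O((M/L)^{1/2})$. Hence
\[
|\TT(Z^L,u,u')|\les Kp\sum_{J,J'}\Big(\frac{J\wedge J'}{M}\Big)^{1/2}\Big(\frac{J'}L\wedge\frac L{J'}\Big)^{1/2}d_Jd_{J'}.
\]
Since $a\le\frac1{16}$, Schur's test bounds the weighted sum in $L$ by $Kp\sum_JJ^{-2a}d_J^2$. This is $O(Kp(D^2+K^2p^24^{-p}))$.
\end{proof}

\subsection{The modified energy}\label{SUB:en}

Define
\[
E_p=\sum_{L\le L_*}L^{2-2a}\big(\ip{\mathcal R_L\dt\dl,\dt\dl}+\ip{A\mathcal R_L\dl,\dl}\big).
\]
The corresponding multiplier $\sum_{L\le L_*}L^{2-2a}(\ld^4+L^4)^{-1}$ is $O(\ld^{-2-2a})$, and is comparable to $\ld^{-2-2a}$ for $\ld_1\le\ld\le L_*$. By \eqref{K2}, the frequencies above $L_*$ contribute $O(K^2p^24^{-p})$ to $D^2$. Therefore
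\begin{equation}\label{ED}
E_p\les D^2\les E_p+K^2\epsilon_p^2,\qquad\|(\dl,\dt\dl)\|_{\HH^0}^2\les E_p\les L_*^2\|(\dl,\dt\dl)\|_{\HH^0}^2 .
\end{equation}
Comparing multipliers also gives
\begin{equation}\label{gh}
\|g^L\|_{H^{3/2}}^2+\|h^L\|_{H^{3/2}}^2+L^{-1}\|h^L\|_{H^2}^2\les L^{1+2a}E_p .
\end{equation}

\begin{lemma}\label{LEM:Gron}
There is an absolutely continuous function $\widetilde E_p$ with $|\widetilde E_p-E_p|\le\frac12E_p$ such that
\[
\frac d{dt}\widetilde E_p\le C_{\Lambda,T}\big(K^5p\,(\widetilde E_p+\epsilon_p^2)+L_*^2\|e\|_{H^{-2}}^2\big).
\]
\end{lemma}

\begin{proof}
Constants may depend on $\Lambda$ and $T$. Since $\g\ge0$, \eqref{diff} gives
\[
\frac d{dt}E_p\le2\sum_{L\le L_*}L^{-2a}\ip{h^L,f}.
\]
We have $\|\sum_LL^{-2a}h^L\|_{H^{1+a}}\les D$. So, by Lemma \ref{LEM:stress}, the term $[w',F-F']$ contributes $O(K^3p(D+\epsilon_p)^2)$. By \eqref{gh}, the term $e_N$ contributes $O(L_*\|e_N\|_{H^{-2}}E_p^{1/2})$. It remains to treat $\TT(F,\dl,h^L)$.

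\smallskip\noindent
\textbf{Step 1: splitting the stress.} Write $F=V^L+Z^L$, where
\[
V^L=F(\pi_Lw)-\sum_{J>L}\Gamma_J,\qquad Z^L=-\sum_{J\vee J'>L}G_{J,J'}.
\]
By \eqref{K3}, $Z^L$ satisfies \eqref{Z}. Thus Lemma \ref{LEM:Z} controls $\TT(Z^L,\dl,h^L)$. Again by \eqref{K3}, the function
\[
\widetilde Z^L=L^{-2}\dt F(\pi_Lw)=-2L^{-2}\sum_{J,J'\le L}B(w_J,\dt w_{J'})
\]
satisfies \eqref{Z}. Using \eqref{K3} with the exponent $12$ in place of $p$, we also get
\begin{equation}\label{V}
\|V^L\|_{H^2}+L^{-2}\|\dt V^L\|_{H^2}\les KL^{1/144},\qquad\sup_{t\le T}\|V^L\|_{H^2}\les L^{1/2}.
\end{equation}
The second bound follows from the first, since $\|K\|_{L^5_T}\le2\Lambda$ and $\|V\|_{L^\infty_T}\les\|V\|_{L^5_T}^{4/5}\|V\|_{W^{1,5}_T}^{1/5}$. By \eqref{T} and Sobolev's inequality,
\begin{equation}\label{TV}
|\TT(V,u,u')|\les\|V\|_{H^2}\|u\|_{H^{3/2}}\|u'\|_{H^{3/2}}.
\end{equation}

\noindent
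\textbf{Step 2: the normal form.} We drop the superscript $L$. By the definitions and \eqref{diff},
\[
\dt g=L^2h,\qquad\dl=g+L^{-4}Ag,\qquad L^{-4}Ag=\mathcal R_Lf-L^{-2}(\dt h+\g h).
\]
Set $C_L=L^{-2}(\TT(V,g,g)-\TT(V,h,h))$. Then
\begin{equation}\label{NF}
\begin{split}
2\TT(V,\dl,h)=\frac d{dt}C_L&-L^{-2}\big(\TT(\dt V,g,g)-\TT(\dt V,h,h)\big)\\
&-2\g L^{-2}\TT(V,h,h)+2\TT(V,\mathcal R_Lf,h).
\end{split}
\end{equation}
By \eqref{gh}, \eqref{V}, and \eqref{TV}, $L^{-2a}|C_L|\les L^{-1/2}E_p$ at all times. We can thus choose $L_0=L_0(\Lambda,T)$ so that
\[
\widetilde E_p=E_p-\sum_{L_0\le L\le L_*}L^{-2a}C_L
\]
satisfies $|\widetilde E_p-E_p|\le\frac12E_p$. For $L<L_0$ we do not use \eqref{NF}, but estimate directly:
\[
|\TT(V,\dl,h)|\les\|V\|_{H^2}\|h\|_{H^{5/2}}\|\dl\|_{H^{1/2}}\les D^2.
\]

\noindent
\textbf{Step 3: the remainders in \eqref{NF}.} We have $L^{-2}\dt V=\widetilde Z^L-L^{-2}\sum_{J>L}\dt\Gamma_J$. Lemma \ref{LEM:Z} controls the terms with $\widetilde Z^L$. By \eqref{gh}, \eqref{V}, and \eqref{TV}, the terms with $\dt\Gamma_J$ and the term with $\g$ contribute $O(E_p)$ after summation.

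For the last term, Lemma \ref{LEM:prod} with $(\sigma,s_1,s_2)=(\frac76,\frac{15}{16},\frac{23}{12})$ and \eqref{N1} give $\|[F,\dl]\|_{H^{-23/12}}\les KD$. With Lemma \ref{LEM:stress}, this yields
\[
\|\mathcal R_Lf\|_{H^{3/2}}\les L^{-7/12}K^3p\,(D+\epsilon_p)+L^{-1/2}\|e_N\|_{H^{-2}}.
\]
Since $\frac1{144}+\frac12-\frac7{12}<0$, we deduce from \eqref{gh}, \eqref{V}, and \eqref{TV} that
\[
\sum_{L\le L_*}L^{-2a}|\TT(V,\mathcal R_Lf,h)|\les\big(K^4p\,(D+\epsilon_p)+KL_*\|e_N\|_{H^{-2}}\big)E_p^{1/2}.
\]
Finally, $(D+\epsilon_p)^2\les K^2(E_p+\epsilon_p^2)$ by \eqref{ED}, and $L_*^2\|e_N\|_{H^{-2}}^2\les L_*^2\|e\|_{H^{-2}}^2+K^4\epsilon_p^2$. Collecting the terms proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:stab}}

Split $[0,T]$ into intervals $[t_j,t_{j+1}]$, $0\le j<n$, such that $C_{\Lambda,T}\int_{t_j}^{t_{j+1}}K^5\le\frac18\log2$. We can take $n\le n(\Lambda,T)$. Let $p_0$ be the largest power of $2$ with $2^{-2p_0^2}\ge\eta$, and let $p_j=2^{-j}p_0$. If $\eta$ is small, then $p_n\ge16$ and $2^{16p_n^2}\ge R$. By Lemma \ref{LEM:Gron} and Gronwall's inequality,
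\[
\sup_{[t_j,t_{j+1}]}E_{p_j}\les2^{p_j/8}\big(E_{p_j}(t_j)+2^{-p_j/4}+2^{2p_j^2}\eta^2\big).
\]
By \eqref{ED}, $E_{p_0}(0)\les2^{-2p_0^2}$. Moreover $E_{p/2}\le E_p$, since halving $p$ lowers both cutoffs and the weights. By induction on $j$, we get $E_{p_j}(t_j)\les2^{-p_j/4}$, and $E_{p_j}\les2^{-p_j/8}$ on $[t_j,t_{j+1}]$. The proposition now follows from \eqref{ED}, because $p_n\gtrsim\sqrt{\log(1/\eta)}$.\qed

\section{Uniform bounds for the truncated SvK}\label{SEC:bound}

In this section $z=(w,v)$ ranges over $(\pi_NL^2)^2\simeq\R^{2d}$, where $d=d(N)$, and $|\cdot|$ is the $L^2$-norm. We write \eqref{SvKN} as
\begin{equation}\label{SDE}
dw=v\,dt,\qquad dv=(-Aw-\g v+b(w))\,dt+\sqrt2\,\pi_NdW,
\end{equation}
and denote its generator by $\mathcal L$. The energy is
\[
\mathcal E(z)=\tfrac12|v|^2+\tfrac12\|w\|_{H^2}^2+U(w).
\]
Note that $|\nabla U|\les_NU^{1/2}|w|$. Gronwall's inequality for $\mathcal E(w,v-\sqrt2\pi_NW)$ then shows that \eqref{SDE} is globally solvable, forward and backward in time, for every continuous path $W$. By It\^o's formula, moments of the energy remain finite for fixed $N$. We abbreviate $K(t,z)=K(z,\ta(t)\Gamma^N)$.

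\begin{proposition}\label{PROP:bound}
Let $s>2$, $T>0$, and $\eta>0$. There is $C>0$, depending on the data only through their $\HH^s$-norm, such that for all $N$ and all Borel sets $O$,
\[
\PP\Big(\int_0^TK(t,z^N(t))^5dt>C\Big)\le\eta,\qquad\PP(z^N(T)\in O)\le\eta+C\mu^N_{\ta(T)}(O)^{1/4}.
\]
\end{proposition}

We will apply the following comparison formula to two different families of densities.

\begin{lemma}\label{LEM:FK}
Let $\varrho_t$, $t\ge t_0$, be positive probability densities, smooth in $(t,z)$, and put $Q_t=(\mathcal L^*\varrho_t-\dt\varrho_t)/\varrho_t$. Let $z$ solve \eqref{SDE} with $z(t_0)$ of law $\varrho_{t_0}$, and set $X_t=\int_{t_0}^tQ_{t'}(z(t'))\,dt'$. Then
\begin{equation}\label{FK}
\E\big[\varphi(z(t))e^{-X_t}\big]\le\int\varphi\,\varrho_t\,dz\qquad\text{for all Borel }\varphi\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
For a fixed noise path, $z(t_0)\mapsto z(t)$ is a diffeomorphism with Jacobian $e^{-\g d(t-t_0)}$. Its inverse is the flow of the equation with the opposite drift, driven by the reversed Brownian motion. Let $\check z$ solve that equation with $\check z(0)=y$. Its generator is $\mathcal L^*-\g d$. By It\^o's formula,
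\[
\mathcal M^y_\tau=\varrho_{t-\tau}(\check z(\tau))\exp\Big(\g d\tau-\int_0^\tau Q_{t-\tau'}(\check z(\tau'))\,d\tau'\Big)
\]
is a positive local martingale, so $\E\mathcal M^y_{t-t_0}\le\varrho_t(y)$. After the change of variables $y=z(t)$, the left-hand side of \eqref{FK} equals $\int\varphi(y)\E\mathcal M^y_{t-t_0}dy$.
\end{proof}

\subsection{Short times}

Let $\nu_t$ be the law at time $t$ of the solution to \eqref{SvKN} without the nonlinearity. Let $m(t)$ be the solution of the unforced linear equation with the same data. Under $\nu_t$,
\[
w=m+\zeta,\qquad v=\dt m+\alpha\zeta+\chi .
\]
Here the $\hat\zeta_k$ and $\hat\chi_k$ are independent centered Gaussians with variances $c_k$ and $\sigma_k$, $\alpha$ is the multiplier with symbol $\alpha_k$, and
\[
c_k=2\int_0^ts_k^2,\qquad\alpha_k=\frac{s_k^2}{c_k},\qquad\sigma_k=2\int_0^t(s_k')^2-\frac{s_k^4}{c_k}.
\]
For $0<t\le1$, put $\tau_k=t\wedge\om_k^{-1}$. Then both $\om_k^2c_k$ and $2\int_0^t(s_k')^2$ equal $\ta(t)+O(\om_k^{-1})$, and
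\begin{equation}\label{lin}
|s_k|\les\tau_k,\qquad c_k\sim t\tau_k^2,\qquad\alpha_k\les t^{-1},\qquad\sigma_k\sim t,\qquad|\sigma_k-\ta(t)|\les\tau_k .
\end{equation}
For large $\om_kt$, these facts follow from $s_k=e^{-\g t/2}\sin(\tilde\om_kt)/\tilde\om_k$ with $\tilde\om_k^2=\om_k^2-\g^2/4$. For bounded $\om_kt$, rescale time to $[0,1]$ and use compactness in $(\g t,\om_kt)$, together with the linear independence of $s_k$ and $s_k'$. In particular, Lemma \ref{LEM:Gauss}(ii) applies to $\nu_t$, uniformly in $t\le1$.

\begin{lemma}\label{LEM:short}
Let $\eta>0$. For all sufficiently small $t_1>0$, the following holds for every $N$ and every $t_0\in(0,t_1)$. If $z$ solves \eqref{SDE} with $z(t_0)$ of law $\nu_{t_0}$, then there is an event $\mathcal A$ with $\PP(\mathcal A)\ge1-\eta$ such that
\[
\E[\one_{\mathcal A}\varphi(z(t))]\le3\int\varphi\,d\nu_t\qquad\text{for all }t\in[t_0,t_1]\text{ and }\varphi\ge0 .
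\]
\end{lemma}

\begin{proof}
We may assume $s_0=s-2\le\frac12$. Fix $\eps=s_0/8$ and $r=2/s_0\ge4$, and let $\mathfrak M$ be as in Lemma \ref{LEM:mean}. Write $\E_t$ for the expectation under $\nu_t$.

\smallskip\noindent
\textbf{Step 1: the form of $Q$.} We apply Lemma \ref{LEM:FK} with $\varrho_t=\nu_t$. Since $\nu_t$ solves the linear Fokker--Planck equation,
\[
Q=-b\cdot\nabla_v\log\nu_t=\sum_k\frac{\hat b_k\hat\chi_k}{\sigma_k}=Q_1+\frac{\ip{b,v}-\Phi}{\ta},
\]
where
\[
Q_1=\sum_k\hat b_k\hat\chi_k(\sigma_k^{-1}-\ta^{-1}),\qquad\Phi=\ip{b(w),y},\qquad y=\dt m+\alpha\zeta .
\]
Along a solution, $\ip{b,v}=-\frac d{dt}U(w)$. Also $\frac d{dt}\E_tU=-\E_t\ip{b,v}=-\E_t\Phi$. With $Y=(U-\E_tU)/\ta$, we therefore have
\begin{equation}\label{Qshort}
Q=-\frac d{dt}Y+\widetilde Q,\qquad\widetilde Q=Q_1-\frac{\ta'}\ta Y-\frac{\Phi-\E_t\Phi}\ta .
\end{equation}

\noindent
\textbf{Step 2: fixed time estimates.} Let $\|u\|_{(t)}^2=\sum_k\tau_k^2\hat u_k^2$. Then $\|u\|_{(t)}^2\le t^{2-\sigma}\|u\|_{H^{-\sigma}}^2$ for $0\le\sigma\le2$. The Poincar\'e inequality and \eqref{lin} give
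\begin{equation}\label{Poin}
\Var_{\nu_t}u(w)\les t\,\E_t\|\nabla u\|_{(t)}^2,\qquad\E_tQ_1^2\les t^{-3}\,\E_t\|b\|_{(t)}^2 .
\end{equation}
We say that a random function is $O(\beta)$ in a normed space if all moments of its norm, divided by $\beta$, are bounded uniformly in $N$ and $t\le1$. Let $\mathcal Z=\CC^{2-\eps}+W_0^{2,r}\subset H^{2-2\eps}$. The means of $B(\zeta,\alpha\zeta)$ and $B(\zeta,\zeta)$ are $\sum s_k^2B(e_k,e_k)$ and twice its time integral. Hence Lemmas \ref{LEM:mean} and \ref{LEM:Gauss}(i) give
\begin{align*}
&m=O(1),\quad\zeta=O(t^{1/2}),\quad\alpha\zeta=O(t^{-1/2})&&\text{in }\CC^{1-\eps},\\
&F(m)=O(1)&&\text{in }\CC^{2-\eps},\\
&F(w)-F(m)=O(t^{1/2}),\quad B(w,\alpha\zeta)=O(t^{-1/2}+\mathfrak M(t))&&\text{in }\mathcal Z .
\end{align*}
By Lemma \ref{LEM:prod}, the bracket maps $\CC^{1-\eps}\times H^{2-2\eps}$ to $H^{-1-4\eps}$, and $\CC^{2-\eps}\times H^2$ to $H^{-2\eps}$. Thus $b(m)=O(1)$ in $H^{-2\eps}$, and $b(w)-b(m)=O(t^{1/2})$ in $H^{-1-4\eps}$. By \eqref{Poin},
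\begin{equation}\label{bQ}
\E_t\|b\|_{(t)}^2\les t^{2-4\eps},\qquad\E_tQ_1^2\les t^{-1-4\eps},\qquad\Var_{\nu_t}U\les t^{3-4\eps}.
\end{equation}

Next, by the symmetry of $\TT$,
\[
\nabla\Phi=\pi_N\big([F(w),y]-2[w,B(w,y)]\big)+\alpha b .
\]
By the bounds above, $\alpha b$ and the terms coming from the part $\alpha\zeta$ of $y$ are $O(t^{-2\eps}(1+\mathfrak M(t)))$ in $\|\cdot\|_{(t)}$. We claim that the terms coming from $\dot m=\dt m$, which is bounded in $H^{s_0}$, are $O(1)$ in $H^{-2}$.

For $[F(w),\dot m]$, we use Lemma \ref{LEM:prod} on the $\CC^{2-\eps}$ component of $F(w)$. On the $W^{2,r}$ component, we use H\"older's inequality and $H^{s_0}\subset L^{2/(1-s_0)}$. For $[w,B(w,\dot m)]$, by Lemma \ref{LEM:prod} it suffices to show that $[w,\dot m]=O(1)$ in $H^{-3+s_0/2}$. The same H\"older inequality and $H^{3-s_0}\subset W^{2,r}$ bound $[m,\dot m]$ in $H^{-3+s_0}$. For $\psi\in H^2$, the orthonormality of $\ld_k^{-2}D^2e_k$ and \eqref{Bern} give
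\[
\E_t\|P_q[\zeta,\psi]\|_{L^2}^2\les\sum_{l\sim q}\sum_k\ld_k^{-4}\TT(e_l,e_k,\psi)^2\les\min\big(q^6\|\psi\|_{L^2}^2,\ q^2\|\psi\|_{H^2}^2\big).
\]
Taking $\psi=\pi_q^\perp\dot m$ and $\psi=\pi_q\dot m$, we get $\E_t\|P_q[\zeta,\dot m]\|_{L^2}^2\les q^{6-2s_0}$. As $[\zeta,\dot m]$ is Gaussian, the claim follows.

We conclude from \eqref{Poin} that $\Var_{\nu_t}\Phi\les t^{1-4\eps}(1+\mathfrak M(t))^2$. Together with \eqref{bQ} and $\eps\le\frac1{16}$, this gives $\E_t|\widetilde Q|\les t^{-5/8}(1+\mathfrak M(t))$. Since $\mathfrak M$ is bounded in $L^4(0,1)$,
\begin{equation}\label{Qt}
\int_0^{t_1}\E_t|\widetilde Q|\,dt\les t_1^{1/8}.
\end{equation}

\noindent
\textbf{Step 3: the boundary term.} Let $U_R(w)=U(\pi_Rw)$, with $U_{1/2}=0$. Write $Y=\sum_RY_R$, where $\ta Y_R$ is $U_R-U_{R/2}$ minus its $\nu_t$-mean. By \eqref{bQ} with $N\wedge R$ in place of $N$, we have $\Var_{\nu_t}U_R\les t^{11/4}$. By \eqref{Poin} and \eqref{N2}, we also have $\Var_{\nu_t}(U_R-U_{R/2})\les tR^{-1/4}$. Interpolating, and using that $Y_R$ has degree four, we obtain
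\begin{equation}\label{YR}
\|Y_R\|_{L^n(\nu_t)}\les_n(t/R)^{1/32},\qquad\|(\dt+v\cdot\nabla_w)Y_R\|_{L^2(\nu_t)}\les t^{-2}R^{C}.
\end{equation}
The second bound is a crude consequence of \eqref{N1}, since $Y_R$ involves only frequencies up to $R$.

\smallskip\noindent
\textbf{Step 4: the continuity argument.} Let $t_*$ be the first time at which $|X_t|=1$. By \eqref{FK},
\begin{equation}\label{stop}
\E[\one_{t\le t_*}\varphi(z(t))]\le3\int\varphi\,d\nu_t .
\end{equation}
Apply the fundamental theorem of calculus to $|Y_R(t,z(t))|^n$, followed by \eqref{stop} and \eqref{YR}. For a large fixed $n$, we get
\[
\E\sup_{t_0\le t\le t_*\wedge t_1}|Y_R|^n\les\Big(\frac{t_1}R\Big)^{n/32}+\int_0^{t_1}\Big(\frac tR\Big)^{(n-1)/32}t^{-2}R^Cdt\les\frac{t_1}R .
\]
Now \eqref{Qshort}, \eqref{Qt}, and \eqref{stop} yield
\[
\PP(t_*\le t_1)\le\E|X_{t_*\wedge t_1}|\les t_1^{1/8}+\sum_R(t_1/R)^{1/n}.
\]
This tends to $0$ with $t_1$, uniformly in $N$ and $t_0$. We take $\mathcal A=\{t_*>t_1\}$.
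\end{proof}

\subsection{Large times}

The truncated Gibbs measure at temperature $\ta$ is
\[
d\rho_\ta=Z_\ta^{-1}e^{-(U-\bar U_\ta)/\ta}d\mu_\ta^N\ \propto\ e^{-\mathcal E/\ta}dz .
\]
By Jensen's inequality and Lemma \ref{LEM:Nelson}, for $\ta$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{rho}
1\le Z_\ta\les1,\qquad\Big\|\frac{d\rho_\ta}{d\mu_\ta^N}\Big\|_{L^2(\mu_\ta^N)}\les1,\qquad\int e^{|U-\bar U_\ta|/\ta}d\rho_\ta\les1 .
\end{equation}

\begin{lemma}\label{LEM:long}
Let $0<t_1<T$ and $\eta>0$. There is $C>0$ such that the following holds for every $N$. If $z$ solves \eqref{SDE} with $z(t_1)$ of law $\rho_{\ta(t_1)}$, then there is an event $\mathcal A$ with $\PP(\mathcal A)\ge1-\eta$ such that
\[
\E[\one_{\mathcal A}\varphi(z(t))]\le C\|\varphi\|_{L^4(\mu^N_{\ta(t)})}\qquad\text{for all }t\in[t_1,T]\text{ and }\varphi\ge0 .
\]
\end{lemma}

\begin{proof}
Constants may depend on $t_1$ and $T$. We apply Lemma \ref{LEM:FK} with $\varrho_t=\rho_{\ta(t)}$, and write $\ip\cdot_t$ for the mean under this measure. Let $\beta=\ta'/\ta^2$. The Hamiltonian part of $\mathcal L$ preserves $\varrho_t$. Hence, by \eqref{temp},
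\[
\frac{\mathcal L^*\varrho_t}{\varrho_t}=\frac{1-\g\ta}{\ta^2}(|v|^2-d\ta)=\beta\big(|v|^2-\ip{|v|^2}_t\big),\qquad\frac{\dt\varrho_t}{\varrho_t}=\beta\big(\mathcal E-\ip{\mathcal E}_t\big).
\]
Let $\mathcal V=\ip{w,v}+\frac\g2|w|^2$. Since $\ip{w,b(w)}=-4U$, we have the virial identity
\[
\mathcal L\mathcal V=|v|^2-\|w\|_{H^2}^2-4U,\qquad\text{that is,}\qquad|v|^2-\mathcal E=\tfrac12\mathcal L\mathcal V+U .
\]
Integration by parts in $w$ shows that $\ip{\mathcal L\mathcal V}_t=0$. Thus $Q=\beta(\frac12\mathcal L\mathcal V+U-\ip U_t)$. By It\^o's formula, $X_t=\frac12\beta(t)\mathcal V(z(t))+X_t'$, where
\begin{equation}\label{Xp}
X_t'=-\tfrac12\beta(t_1)\mathcal V(z(t_1))+\int_{t_1}^t\Big(\beta\,(U-\ip U_{t'})-\tfrac12\beta'\mathcal V\Big)dt'-\frac1{\sqrt2}\int_{t_1}^t\beta\ip{w,dW}.
\end{equation}

Define
\[
\mathfrak h(t)=1+\E X_t,\qquad\mathfrak n(t)=1+\E\sup_{t_1\le t'\le t}|w(t')|^2 .
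\]
Both are bounded on $[t_1,T]$ for fixed $N$. Taking $\varphi=e^\Phi$ in \eqref{FK} and using Jensen's inequality, we obtain the entropy inequality
\begin{equation}\label{ent}
\E\Phi(z(t))\le\E X_t+\log\int e^\Phi d\rho_{\ta(t)}.
\end{equation}
The choice $\Phi=0$ gives $\mathfrak h\ge1$. The choice $\Phi=|U-\bar U_\ta|/\ta$ and \eqref{rho} give $\E|U-\ip U_t|\les\mathfrak h$. Under $\rho_\ta$, the variable $v$ is Gaussian and independent of $w$. So, for any $\ell>0$, the function $\Phi=\ell|\ip{w,v}|-\frac12\ell^2\ta|w|^2$ satisfies $\int e^\Phi d\rho_\ta\le2$. Hence
\begin{equation}\label{wv}
\E|\ip{w(t),v(t)}|\le2\ell^{-1}\mathfrak h(t)+C\ell\,\mathfrak n(t).
\end{equation}
By \eqref{rho}, $\E|\mathcal V(z(t_1))|+\mathfrak n(t_1)\les1$. Using $\frac d{dt}|w|^2=2\ip{w,v}$, and then \eqref{Xp} and \eqref{wv} with $\ell$ large, we find
\[
\mathfrak n(t)\les1+\int_{t_1}^t(\mathfrak h+\mathfrak n),\qquad\mathfrak h(t)\le\tfrac12\mathfrak h(t)+C\mathfrak n(t)+C\int_{t_1}^t(\mathfrak h+\mathfrak n).
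\]
Gronwall's inequality bounds $\mathfrak h$ and $\mathfrak n$ on $[t_1,T]$, uniformly in $N$. By \eqref{Xp} and Doob's inequality, $\E\sup_t|X_t'|\les1$.

Consequently, for $\Lambda$ large, the event $\mathcal A=\{\sup_t|X_t'|+\sup_t|w(t)|\le\Lambda\}$ has probability at least $1-\eta$. Apply \eqref{FK} to the function $\varphi\,e^{\beta\mathcal V/2}\one_{|w|\le\Lambda}$. Using again that $v$ is Gaussian and independent of $w$, we get
\[
\E[\one_{\mathcal A}\varphi(z(t))]\le e^\Lambda\int_{|w|\le\Lambda}\varphi\,e^{\beta\mathcal V/2}d\rho_{\ta(t)}\les_\Lambda\|\varphi\|_{L^2(\rho_{\ta(t)})}.
\]
The lemma follows from \eqref{rho}.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:bound}}

Fix $t_1<T\wedge1$ as in Lemma \ref{LEM:short}. For fixed $N$, the functions $b$ and $K$ are locally bounded. By Girsanov's theorem and a stopping time, the total variation distance between the law of $z^N(t_0)$ and $\nu_{t_0}$ tends to $0$ as $t_0\to0$. Choose $t_0=t_0(N)$ so that this distance is at most $\eta$, and so that $\PP(\int_0^{t_0}K^5>1)\le\eta$. Lemmas \ref{LEM:short} and \ref{LEM:Gauss}(ii) and Markov's inequality then give, with $C$ independent of $N$,
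\begin{equation}\label{early}
\PP\Big(\int_0^{t_1}K^5dt>C\Big)\le4\eta,\qquad\PP(z^N(t_1)\in O)\le3\nu_{t_1}(O)+2\eta .
\end{equation}

Let $\ta=\ta(t_1)$. The covariances $C_k$ of $\nu_{t_1}$ are nondegenerate and equal to $\ta\,\mathrm{Id}+O(\om_k^{-1})$, and its mean is bounded in $\HH^2$. So the relative entropy of $\nu_{t_1}$ with respect to $\mu_\ta^N$ is $O_{t_1}(1+\sum_k\om_k^{-2})$. The relative entropy of $\mu_\ta^N$ with respect to $\rho_\ta$ is $\log Z_\ta$, which is also bounded. If a measure $\nu$ has entropy at most $H$ relative to $\mu$, then $\nu(O)\le e^\ell\mu(O)+(H+1)/\ell$ for every $\ell>0$. Applying this twice in \eqref{early}, we obtain
\[
\PP(z^N(t_1)\in O)\le C_1\rho_\ta(O)+3\eta\qquad\text{for all }O,
\]
with $C_1$ independent of $N$. By the Markov property, every set $\mathcal B$ of paths on $[t_1,T]$ satisfies
\[
\PP(z^N\in\mathcal B)\le C_1\PP(z\in\mathcal B)+3\eta,
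\]
where $z$ is the solution in Lemma \ref{LEM:long}. We apply that lemma with $\eta/C_1$ in place of $\eta$. The choice $\varphi=K^5$, Lemma \ref{LEM:Gauss}(ii), and Markov's inequality control $\int_{t_1}^TK^5dt$. The choice $\varphi=\one_O$ gives the second assertion. As $\eta$ is arbitrary, the proof is complete.\qed

\section{Proof of Theorem \ref{THM:1}}

Fix $T>0$. By Proposition \ref{PROP:bound} and Lemma \ref{LEM:mean}, for each $\eta>0$ there is $\Lambda$ such that each $z^N$ has size at most $\Lambda$ with probability at least $1-\eta$.

\smallskip\noindent
\textbf{Step 1: convergence.} Let $N\le N'$, and let $R'$ be the largest dyadic number not exceeding $N$. Suppose that $z^N$ and $z^{N'}$ have size at most $\Lambda$. Then so do $\pi_{R'}z^N$ and $\pi_{R'}z^{N'}$. These two paths have the same initial data and are driven by the same noise $\pi_{R'}\xi$. By \eqref{N2}, their difference satisfies the equation in Proposition \ref{PROP:stab} with
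\[
\|e\|_{L^2_TH^{-2}}\les_{\Lambda,T}N^{-1/8}.
\]
Hence, for each fixed $R$, the sequence $\pi_Rz^N$ is Cauchy in probability in $C([0,T];\HH^0)$.

Let $\vec\Psi$ be the solution of the linear stochastic equation with data $(w_0,w_1)$. It has paths in $C([0,T];\HH^{1-\eps})$, because $\sum_k\ld_k^{-2-2\eps}<\infty$. By Duhamel's formula and \eqref{N1},
\begin{equation}\label{Duh}
\|z^N-\pi_N\vec\Psi\|_{C([0,T];\HH^{1-\eps/2})}\les_{T,\eps}\int_0^TK(t,z^N(t))^2dt .
\end{equation}
Thus $\pi_R^\perp z^N\to0$ in probability in $C([0,T];\HH^{1-\eps})$ as $R\to\infty$, uniformly in $N$. It follows that $z^N$ converges in probability in this space to an adapted process $z$. This proves (i).

\smallskip\noindent
\textbf{Step 2: the equation and uniqueness.} Pass to an almost surely convergent subsequence. For $N\ge J$, $\Gamma_J^N$ does not depend on $N$. By Fatou's lemma and the lower semicontinuity of $K$, the limit $z$ satisfies the first bound in Proposition \ref{PROP:bound}. Hence $z$ is almost surely admissible. For fixed $R$, we have $\NN(\pi_Rw^N)\to\NN(\pi_Rw)$ in $C([0,T];H^{-2})$. By \eqref{N2} and Proposition \ref{PROP:bound}, it follows that $\NN(w^N)\to\NN(w)$ in probability in $L^1_TH^{-2}$. Therefore $z$ solves \eqref{SvK}.

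If $z'$ is another admissible solution with the same data and noise path, then Proposition \ref{PROP:stab} applies to $z$ and $z'$ with $e=0$ and arbitrarily small $\eta$. Hence $z'=z$. This proves (ii).

\smallskip\noindent
\textbf{Step 3: dependence on the data.} The bound on the size of $z$ is uniform over bounded sets of data in $\HH^s$, and \eqref{Duh} passes to the limit. So (iii) follows from Proposition \ref{PROP:stab} with $e=0$, exactly as in Step 1.

\smallskip\noindent
\textbf{Step 4: absolute continuity.} Let $t>0$ and $\eta>0$. By (i) and Proposition \ref{PROP:bound} with $T=t$,
\[
\PP(z(t)\in O)\le\eta+C\mu_{\ta(t)}(O)^{1/4}
\]
for every open set $O$ depending on finitely many coefficients. By outer regularity and the monotone class theorem, this holds for all Borel sets. If $\mu_{\ta(t)}(O)=0$, we let $\eta\to0$ and obtain $\PP(z(t)\in O)=0$. Finally, $\sum_k\ld_k^{-2}=\infty$ by Weyl's law, so $w\notin H^1$ for $\mu_\ta$-almost every $(w,v)$. This proves (iv).\qed

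\end{document}
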